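\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Matchings and bisections in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
A \emph{$5$-weak bisection} of a cubic graph is a $2$-coloring of its
vertices, with color classes of equal size, whose monochromatic
components are paths on at most three vertices. Esperet, Mazzuoccolo
and Tarsi proved that such a coloring always exists. Their argument
is short when the graph has a perfect matching, but the general case
takes a detailed study of an extremal factor made of paths and cycles.
We give a short, direct proof for all cubic graphs, which needs only
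Tutte's $1$-factor theorem. It allows parallel edges, and with a few
more lines it also yields Tarsi's stronger theorem on orientable
$5$-weak bisections.
\end{abstract}

\section{Weak bisections and what is known about them}\label{sec:intro}

This section fixes the terminology and recalls earlier work. Graphs
are finite and loopless, and need not be connected. Parallel edges are
allowed, and two of them form a cycle of length two.

\begin{definition}
Let the vertices of a cubic graph be colored $1$ and $2$. A
\textbf{monochromatic component} is a component of the subgraph
induced by one color class. The coloring is a \textbf{bisection} if
the two classes are equally large. A bisection is \textbf{$k$-weak} if
all its monochromatic components are trees of order at most $k-2$.
\end{definition}

The following conventions apply to a graph $G=(V,E)$.

\begin{itemize}
\item For $X\subseteq V$, we write $E(X)$ for the set of edges with
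exactly one endvertex in $X$.
\item A \textbf{bridge} is an edge $e$ that lies on no cycle. Its
\textbf{sides} are the two components of $G-e$ that contain an
endvertex of $e$.
\item An edge is \textbf{monochromatic} if its endvertices have the
same color, and \textbf{bichromatic} otherwise.
\end{itemize}

Weak bisections were introduced by Esperet, Mazzuoccolo and
Tarsi~\cite{emt}. By results of Jaeger~\cite{jaeger}, a nowhere-zero
$k$-flow in a cubic graph gives rise to a $k$-weak bisection. The main
result of \cite{emt} is that a $5$-weak bisection exists in every
simple cubic graph, even in the presence of bridges. The number $5$
cannot be lowered, as the Petersen graph and an infinite family
constructed in \cite{emt} show.

The proof in \cite{emt} starts from Vizing's theorem and selects a
factor of paths and cycles that is extremal in two respects. Five
exchange arguments then determine how its odd cycles meet its paths,
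and a count shows that enough odd paths remain to balance the colors.
Later proofs build on this one. Cui and Liu~\cite{cuiliu} adapted it to
simple subcubic graphs. Mattiolo and Mazzuoccolo~\cite{mm} started from
the theorem for simple cubic graphs and deduced it for graphs with
parallel edges, and then for subcubic graphs. Tarsi~\cite{tarsi}
considerably extended the analysis of the same factor in order to make
the bisection orientable (see the end of Section~\ref{sec:five}).

Recently Mamleev and Shapko~\cite{ms}, and Hao, Luo and
M\'a\v{c}ajov\'a~\cite{hlm}, settled a related conjecture: the
monochromatic components can be limited to two vertices if the sizes of
the classes may differ by two. Those colorings need not be bisections,
and we make no use of them.

The closest predecessor of our proof is the short argument that closes
\cite{emt}, where a similar one is attributed to Steffen. It applies to
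graphs with a perfect matching $M$: one picks a suitable matching $N$
in the $2$-factor $G-M$, and properly colors $M\cup N$. We borrow that
idea and the bookkeeping by ``bad'' vertices from \cite{emt}. The new
point is that $M$ need not be perfect. If the vertices it misses are
placed at extreme bridges, then the paths of $G-M$ pair them up, and
the part of the graph behind each of them can have its colors swapped
independently of the rest.

\section{On leaves and matchings}\label{sec:leaves}

\begin{definition}
Delete all bridges from a cubic graph $G$. The vertex set $L$ of a
component of what remains is a \textbf{leaf} of $G$ if $E(L)$ consists
of a single edge. The endvertex of that bridge in $L$ is the
\textbf{root} of the leaf.
\end{definition}

Distinct leaves are disjoint. Contracting each of the above components
turns $G$ into a forest whose edges are the bridges, and whose vertices
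of degree one are the leaves. Hence each side of a bridge contains a
leaf, and so contains a root.

The only outside result we need is Tutte's theorem~\cite{tutte}:
\emph{a graph has a perfect matching if and only if, for every set $S$
of vertices, deleting $S$ leaves at most $|S|$ components of odd
order.} The next lemma is a variation on the standard derivation of
Petersen's theorem~\cite{petersen} from Tutte's, and we claim no
novelty for it. Closely related statements appear in \cite{biedl,rw}.

\begin{lemma}\label{lem:matching}
Every cubic graph $G$ has a matching whose uncovered vertices are
pairwise non-adjacent roots.
\end{lemma}

\begin{proof}
Form $G^+$ from $G$ by adding an edge between every two roots, and let
$S$ be a set of vertices. At most one component of $G^+-S$ contains a
root. Let $C$ be an odd component with no root. No added edge meets
$C$, so $|E(C)|\equiv 3|C|$ is odd. Also $|E(C)|\neq 1$, since a side
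of a bridge contains a root. Thus at least three edges of $G$ join $C$
to $S$, and as $G$ is cubic, there are at most $|S|$ such components.

So $G^+-S$ has at most $|S|+1$ odd components. Their number has the
parity of $|S|$, because $G$ has even order, and is therefore at most
$|S|$. By Tutte's theorem, $G^+$ has a perfect matching. Discarding the
added edges gives a matching of $G$ that misses only roots. Any maximal
matching of $G$ containing it is as required.
\end{proof}

\section{Constructing a 5-weak bisection}\label{sec:five}

\begin{theorem}\label{th:main}
If $G$ is a cubic graph, possibly with parallel edges, then $G$ has a
$5$-weak bisection.
\end{theorem}

Let $M$ be a matching given by Lemma~\ref{lem:matching}, and let $U$ be
the set of vertices it misses. Obtain $H$ from $G$ by deleting the
edges of $M$ and the vertices of $U$. Each vertex of $H$ lies on
exactly two edges of $G-M$. So a component of $H$ is either a cycle
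with no edge to $U$, or a path (possibly a single vertex) that is
\textbf{attached} to $U$ by exactly two edges, one at each end.

Number the vertices of each component of $H$ as $x_1,\ldots,x_k$ in
order, and call $x_k$ its \textbf{last} vertex. Taking the edges
$x_1x_2,\ x_3x_4,\ldots$ in every component gives a matching $N$ of
$H$ that misses only last vertices.

For $u\in U$, let $L_u$ be the leaf with root $u$, with $u$ itself
removed. Let $W$ be the set of vertices of $H$ that lie in no $L_u$.

\begin{claim}\label{cl:structure}
No edge of $G$ joins two of the sets $W$ and $L_u$ $(u\in U)$. Each
$L_u$ contains exactly one path component of $H$, attached to $u$ at
both ends. The attachments of the path components in $W$ partition $U$
into pairs.
\end{claim}

\begin{proof}
The only edge leaving the leaf of $u$ is the bridge at $u$, so $E(L_u)$
consists of the other two edges at $u$. This gives the first two
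assertions. It also shows that the bridge at $u$ ends in no $L_v$. It
does not end in $U$ either, since $U$ is independent. So every vertex
of $U$ has exactly one edge to $W$, which gives the third assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Color $G$ in three steps.
\begin{enumerate}
\item Color the vertices of $H$ so that all edges of $M\cup N$ are
bichromatic. This is possible, as a union of two matchings is
bipartite.
\item For each path component $x_1\cdots x_k$ in $W$, attached by edges
$ux_1$ and $x_ku'$, color $u'$ differently from $x_k$, and then $u$
differently from $u'$.
\item For each $u\in U$, if the last vertex of the path component in
$L_u$ has the color of $u$, swap the two colors throughout $L_u$.
\end{enumerate}
By Claim~\ref{cl:structure}, Step~2 colors each vertex of $U$ exactly
once, and Step~3 keeps all edges of $M\cup N$ bichromatic. The edges of
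$M$ and the pairs $\{u,u'\}$ split the vertex set into pairs of
oppositely colored vertices, so we have a bisection.

Every vertex lies on a bichromatic edge: a vertex of $H$ on its edge of
$M$, and a vertex $u\in U$ on the edge provided by Step~3. Call a
vertex \textbf{bad} if its other two edges are both monochromatic. A
vertex covered by $N$ is not bad. Neither is the last vertex of a path
component, since Step~2 or Step~3 joins it to $U$ by a bichromatic
edge. So each bad vertex is in $U$ or is the last vertex of a cycle of
$H$.

A monochromatic edge at the last vertex of a cycle of $H$ is not in
$M$, so it belongs to that cycle, and its other endvertex is not bad.
Since $U$ is independent, it follows that no monochromatic edge joins
two bad vertices. A monochromatic component thus has maximum degree at
most two and no two adjacent vertices of degree two. It is therefore a
path on at most three vertices.
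\end{proof}

\medskip

The same coloring has a further property. Following
Tarsi~\cite{tarsi}, call a bisection of a cubic graph
\textbf{orientable} if the edges can be directed so that the out-degree
of each vertex equals its color, $1$ or $2$. He shows that an
orientable $5$-weak bisection yields an orientation with edge values in
$[1,\frac52]$ whose inflow and outflow differ by at most $\frac12$ at
each vertex. His main theorem, that such a bounded-excess flow exists
in every cubic graph, is proved in the following form.

\begin{corollary}[Tarsi \cite{tarsi}]
Each cubic graph has a $5$-weak bisection that is orientable.
\end{corollary}

\begin{proof}
Take the bisection constructed above. The edges of $G$ are partitioned
into cycles and paths as follows. The cycles are those of $H$ and, for
each $u\in U$, the cycle formed by $u$ and the path component in $L_u$.
The paths are the single edges of $M$ and the paths
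$ux_1\cdots x_ku'$ of Step~2. Direct each cycle cyclically, and each
path from its end of color $2$ to its end of color $1$.

Every vertex lies on exactly two members of this partition. One of them
passes through it and contributes one outgoing edge. The other is a
path ending at it, which contributes an outgoing edge exactly when the
vertex has color $2$.
\end{proof}

\end{document}
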